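\documentclass[a4paper,12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\bq}{/\!\!/}
\newcommand{\fr}{\mathfrak}

\begin{document}

\begin{center}\textbf{Almost positive curvature on biquotients of the form $Sp(3)\bq Sp(1)^2$}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that $13$ of the $18$ biquotients $Sp(3)\bq Sp(1)^2$ carry metrics of almost positive curvature, and that a fourteenth carries a metric of quasi-positive curvature. We also correct the number of inhomogeneous ones from $15$ to $14$.
\end{abstract}

\section{Introduction}

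Two conditions lie between non-negative and positive sectional curvature. A non-negatively curved manifold is \emph{quasi-positively curved} if all $2$-planes at some point have positive curvature. It is \emph{almost positively curved} if such points are dense. Examples of the second kind have been found by Petersen and Wilhelm \cite{PW}, Wilking \cite{Wi}, Eschenburg and Kerin \cite{EK,Ke}, DeVito \cite{D}, and DeVito and West \cite{DW}, among others. The usual quasi-positively curved metrics on biquotients can fail to be almost positively curved \cite{D,DW}.

DeVito, DeYeso, Ruddy and Wesner \cite{DDRW} listed the $15$-dimensional biquotients $Sp(3)\bq Sp(1)^2$. Their list consists of homogeneous spaces $M_1,\dots,M_4$ and inhomogeneous quotients $N_1,\dots,N_{13},O_1,O_2$. They found quasi-positive curvature on $N_1,\dots,N_8$, and left open whether these metrics are almost positively curved. DeVito and Martin \cite{DM} added $N_9$, and observed that the method does not reach the other inhomogeneous spaces. Tapp and Kerr \cite{Ta,KT} found quasi-positive curvature on $M_1$, $M_2$ and $M_3$. To our knowledge, almost positive curvature was known only on $M_2$ \cite{D}. We prove the following.

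\begin{theorem}\label{main}
Up to equivalence, there are exactly $14$ inhomogeneous effectively free biquotient actions of $Sp(1)^2$ on $Sp(3)$. Ten of the quotients, namely $N_1,\dots,N_9$ and $N_{13}$, admit almost positive curvature, and $N_{12}$ admits quasi-positive curvature. The homogeneous spaces $M_1=T^1\HH P^2$, $M_2$ and $M_3$ also admit almost positive curvature.
\end{theorem}

Thus every member of the family which was known to have quasi-positive curvature has almost positive curvature, and $N_{12}$ and $N_{13}$ are new even as quasi-positively curved manifolds. On $N_6$, $N_8$ and $N_9$, our proof applies to the metrics of \cite{DDRW,DM} themselves. We have not settled the whole family: quasi-positive curvature on $M_4$, $N_{10}$, $O_1$, $O_2$, and almost positive curvature on $N_{12}$, remain open.

Our metrics are iterated Cheeger deformations, as in \cite{Es,Wi,Ke}. From \cite{DDRW} we take the use of the positive curvature of $\HH P^2$ and of the Berger space to normalize a zero-curvature plane. The difference is that we do not solve for such planes at a given point. We fix the conjugacy class of a plane and bound the dimension of the set of points at which it occurs. The two sides of the biquotient can then be studied separately. For $N_{12}$ we combine this with Tapp's idea \cite{Ta} of moving slightly away from a very symmetric point.

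Section 2 describes the metrics and proves some estimates in $Sp(2)$. Section 3 corrects the classification. Section 4 treats almost positive curvature (Theorems \ref{thmN}, \ref{thmM} and \ref{thm13}), and Section 5 treats $N_{12}$ (Theorem \ref{thm12}).

\section{Preliminaries}

Let $G=Sp(3)$, with $\langle X,Y\rangle=-\operatorname{Re}\operatorname{Tr}(XY)$ on $\fr g$. A subgroup $U\subseteq G\times G$ acts on $G$ by $(u_1,u_2)\ast g=u_1gu_2^{-1}$. We use the subgroups
$$K=Sp(1)\times Sp(2),\quad P=Sp(1)^3,\quad P_{12}=\{\diag(p,p,q)\},\quad P_{23}=\{\diag(p,q,q)\},$$
and write $\fr g=\fr k\oplus\fr p$. Scalars act on $\HH^n$ from the right. The imaginary coordinates of a quaternion $t$ are $t_i,t_j,t_k\in\R$. The notation $x\parallel y$ means that $x$ and $y$ are dependent over $\R$.

All sets whose dimensions we estimate are semi-algebraic. Semi-algebraic maps do not raise dimension, and dimensions of base and fiber add in the usual way \cite{BCR}.

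\subsection{The geometry of biquotients}

Let $G\times G\supseteq K_1\supseteq\dots\supseteq K_m\supseteq U$ be closed subgroups, where $U$ acts effectively freely. Then $G\bq U$ is the quotient of $G\times K_1\times\dots\times K_m$ by the action
$$(k_1,\dots,k_m,u)\cdot(g,h_1,\dots,h_m)=(k_1\ast g,\ k_2h_1k_1^{-1},\dots,\ uh_mk_m^{-1}).$$
The bi-invariant metrics given by $\langle\cdot,\cdot\rangle$ induce a non-negatively curved metric on $G\bq U$ \cite{Ch,On}. Our $K_r$ will be products of two subgroups of $G$, so the metric is specified by a \emph{left chain} and a \emph{right chain}. (The shorter chain is extended by repeating its last term.) The following criterion is standard.

\begin{proposition}\label{crit}
If there is a zero-curvature plane at $[g]$, then there is an abelian $2$-plane $\sigma\subseteq\fr g$ such that:
\begin{enumerate}
\item $\sigma$ is \emph{horizontal}, that is, $\langle Ad_gX,u_1\rangle=\langle X,u_2\rangle$ for $X\in\sigma$ and $(u_1,u_2)\in\fr u$;
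\item the projections of $Ad_g\sigma$ to the Lie algebras of the left chain, and of $\sigma$ to those of the right chain, are abelian.
\end{enumerate}
\end{proposition}

\begin{proof}
The horizontal vectors at $(g,1,\dots,1)$ are $(gX,A_1,\dots,A_m)$, where $(Ad_gX,-X)$ is orthogonal to $\fr u$ and $A_r$ is its projection to $\fr k_r$. By O'Neill's formula, a zero-curvature plane lifts to one for the bi-invariant metric. So the lift is abelian.
\end{proof}

We recall a fact used in \cite{DDRW}. If $[X,Y]=[X_{\fr k},Y_{\fr k}]=0$, then $[X_{\fr p},Y_{\fr p}]=0$, and so $X_{\fr p}\parallel Y_{\fr p}$ because $\HH P^2$ is positively curved. In the same way, if two elements of $\fr{sp}(2)$ commute and so do their diagonal parts, then their off-diagonal parts are dependent.

\subsection{Estimates in $Sp(2)$}

We index the entries of $L\in\fr{sp}(2)\subseteq\fr k$ by $2$ and $3$. Let $\phi_n$ be the irreducible representation of $Sp(1)$ on $\C^{n+1}$. On the Lie algebra level we take
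$$\phi_3(t)=\begin{bmatrix}-3t_ii&\sqrt3(t_kk-t_jj)\\ \sqrt3(t_kk-t_jj)&t_ii-2t_jj-2t_kk\end{bmatrix}.$$
The embeddings $t\mapsto\diag(0,t)$, $\diag(t,t)$, $\phi_3(t)$ of $\im\HH$ have adjoints $\pi_1(L)=L_{33}$, $\pi_2(L)=L_{22}+L_{33}$ and
\begin{equation}\label{pi3}
\pi_3(L)=(L_{33}-3L_{22})_i\,i-2(L_{33}+\sqrt3L_{32})_j\,j-2(L_{33}-\sqrt3L_{32})_k\,k.
\end{equation}
Statements about $\pi_1$ apply equally to the entry $L_{22}$. The \emph{moduli} of a skew-Hermitian matrix are the absolute values of its eigenvalues. We note that
\begin{equation}\label{moduli}
\text{if $L_{33}=0$, the moduli of $L$ have difference $|L_{22}|$ and product $|L_{32}|^2$.}
\end{equation}

\begin{lemma}\label{sp2}
Let $0\ne L\in\fr{sp}(2)$ and let $\fr b\subseteq\fr{sp}(2)$ be a Cartan subalgebra. Codimensions below refer to sets of $k\in Sp(2)$.
\begin{enumerate}
\item For $z\in\im\HH$, the equation $\pi_m(Ad_kL)=z$ has codimension at least $3$, unless $m=2$, $z=0$ and $L^2$ is scalar. In that case it has codimension at least $2$.
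\item Neither $\pi_1$ nor $\pi_3$ vanishes on $\fr b$. Prescribing $\pi_1\circ Ad_k$ on $\fr b$ has codimension at least $5$.
\item The condition that $Ad_k\fr b$ have abelian projections to $\fr{sp}(1)\oplus\fr{sp}(1)$ and to its diagonal has codimension at least $3$. If, for a given linear $z:\fr b\to\im\HH$, we also prescribe $|z(S)-\pi_2(Ad_kS)|$ for all $S\in\fr b$, the codimension is at least $4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The orbit of $L$ has dimension at least $6$. On it, $\pi_m$ is a submersion except at points $L'$ commuting with the image of some $t\ne0$. There $\pi_m(L')\parallel t$ by equivariance. The centralizer of the image of $t$ is $\fr{sp}(1)\oplus\R$, $\fr u(2)$ or $\R^2$ for $m=1,2,3$ respectively, and it meets the orbit in dimension at most $2$, $2$ or $0$. If $z\neq0$, the direction of $t$ is determined. If $z=0$ and $m=1$, then $L'$ is diagonal. So the critical points of the fiber have dimension at most $2$, unless $m=2$ and $z=0$. In that case they have dimension at most $4$, and each lies in a copy of $\fr{su}(2)\subseteq\fr u(2)$, so that $L^2$ is scalar.

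(2) The claim for $\pi_3$ is Berger's theorem that the normal homogeneous space $Sp(2)/\phi_3(Sp(1))$ is positively curved \cite{Be}. Write $\fr b=\operatorname{span}\{w_1iw_1^*,w_2iw_2^*\}$ with $w_1,w_2$ orthonormal, and let $w_1\alpha+w_2\beta\in S^7$ be the last column of $k^{-1}$. The values of $\pi_1\circ Ad_k$ on this basis are $\bar\alpha i\alpha$ and $\bar\beta i\beta$. They are not both zero, and they determine each of $\alpha$ and $\beta$ up to a circle.

(3) The Cartan subalgebras form an $8$-manifold, and the diagonal ones have dimension $4$. Any other one with abelian diagonal part has a basis
$$\begin{bmatrix}u&0\\0&u'\end{bmatrix},\quad\begin{bmatrix}su&-\bar q\\q&-su'\end{bmatrix},\qquad |u|=|q|=1,\quad u'=qu\bar q,\quad s\in\R.$$
The images $u+u'$ and $s(u-u')$ under $\pi_2$ commute only if $u'=\pm u$ or $s=0$. These families have dimensions $4$ and $5$. In the second, $\diag(u,u')=Ad_kS$ for one of the four $S\in\fr b$ with $S^2=-1$. Since $u+u'$ fills a ball, prescribing $|z(S)-u-u'|$ is a non-trivial analytic condition on $(u,q)\in S^2\times S^3$.
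\end{proof}

\section{The effectively free actions of $Sp(1)^2$ on $Sp(3)$}

Table \ref{tab} keeps the names of \cite{DDRW}. In some rows we have permuted coordinates or interchanged the two sides. We write $p'$ for the image of $p$ in $SO(3)\subseteq G$. The last two columns specify our metrics.

\begin{table}[ht]
\caption{The biquotients $Sp(3)\bq Sp(1)^2$ and their metrics}\label{tab}
\begin{center}\small
\begin{tabular}{|c|c|c|c|c|}\hline
Name&Left factor&Right factor&Left chain&Right chain\\\hline
$M_1$&$1$&$\diag(p,p,q)$&$K,P,P_{23}$&$K$\\
$M_2$&$1$&$\diag(p,1,q)$&$K,P,P_{23}$&$K$\\
$M_3$&$1$&$\diag(p,\phi_3(q))$&$K,P,P_{23}$&$K$\\
$M_4$&$1$&$\diag(q,q,q)p'$&&\\\hline
$N_1$&$\diag(p,p,1)$&$\diag(1,1,q)$&$K$&$K,P,P_{12}$\\
$N_2$&$\diag(p,p,p)$&$\diag(1,1,q)$&$K,P,P_{23}$&$K$\\
$N_3$&$\diag(p,p,p)$&$\diag(q,q,1)$&$K,P,P_{23}$&$K$\\
$N_4$&$\diag(p,p,p)$&$\diag(1,p,q)$&$K,P,P_{23}$&$K$\\
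$N_5$&$\diag(1,1,p)$&$\diag(p,p,q)$&$K,P,P_{12}$&$K,P,P_{12}$\\
$N_6$&$\diag(p,p,1)$&$\diag(q,q,p)$&$K$&$K$\\
$N_7$&$\diag(p,p,p)$&$\diag(1,\phi_3(q))$&$K,P,P_{23}$&$K$\\
$N_8$&$\diag(p,\phi_3(p))$&$\diag(1,1,q)$&$K$&$K$\\
$N_9$&$\diag(p,\phi_3(p))$&$\diag(1,\phi_3(q))$&$K$&$K$\\
$N_{10}$&$\phi_5(p)$&$\diag(1,1,q)$&&\\
$N_{12}$&$\diag(q,q,q)p'$&$\diag(1,1,p)$&$G$&$K,P,P_{12}$\\
$N_{13}$&$p'$&$\diag(q,q,p)$&$U(3)$&$K,P$\\\hline
$O_1$&$p'$&$\diag(q,q,q)$&&\\
$O_2$&$p'$&$\diag(1,1,q)$&&\\\hline
\end{tabular}
\end{center}
\end{table}

\begin{theorem}
Up to equivalence, the effectively free biquotient actions of $Sp(1)^2$ on $G$ with finite kernel are those of Table \ref{tab}.
\end{theorem}

\begin{proof}
An action is effectively free exactly when the two images of an element $(z,w)$ of the maximal torus are conjugate only if they are equal and central. By \cite[Section 3]{DDRW}, the only candidates are the rows of the table and one more action, $N_{11}$. Its torus images are $\diag(w,w^3,1)$ and $\diag(zw^2,z\bar w^2,z)$. Let $w$ be a primitive fifth root of unity and $z=w^2$. The second matrix is then $\diag(\bar w,1,\bar w^3)$, which is conjugate to the first and is not central. So $N_{11}$ must be removed.

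The rows of the table pass the test, as one sees by matching the entries equal to $1$. For instance, $N_{12}$ compares $\diag(wz^2,w\bar z^2,w)$ with $\diag(1,1,z)$. Conjugacy requires either $w=z^2=1$, or $z^4=1$ and $w=z^2=z^{\pm1}$. Both lead to $z=w=1$. For $N_{13}$, conjugacy of $\diag(z^2,\bar z^2,1)$ and $\diag(w,w,z)$ forces one of $z,w$ to be $1$, and then the other.
\end{proof}

\section{New examples with almost positive curvature}

\subsection{Counting frames}

Let $\fr t=\{i\diag(t_1,t_2,t_3)\}$. A non-zero element of $\fr g$ has \emph{type} $1$, $2$ or $3$ if its moduli are proportional to $(1,0,0)$, $(1,1,0)$ or $(1,1,1)$. Only finitely many lines in $\fr t$ have a type. So the $2$-planes $\tau\subseteq\fr t$ containing such a line form a $1$-dimensional set, and those containing two form a finite set.

Call $\tau$ \emph{singular} if it is one of the planes $\{t_m=0\}$ or $\{t_m=\pm t_n\}$, and \emph{regular} otherwise. Its centralizer has dimension $5$ or $3$, respectively. Every singular plane contains a vector of type $2$. A plane containing two independent vectors of odd type is singular.

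We regard $e\in G$ as an orthonormal \emph{frame} $(e_1,e_2,e_3)$ of $\HH^3$. For $T\in\tau$, the entries of $Ad_{e^{-1}}T$ are $T_{mn}=e_m^*Te_n$. We write $L(T)$ for the lower right $2\times2$ block. The frame is \emph{flat} for a chain if $Ad_{e^{-1}}\tau$ has abelian projections to the Lie algebras of the chain.

In Proposition \ref{crit} we can write $\sigma=Ad_{f^{-1}}\tau$ and $g=e^{-1}f$. The \emph{left frame} $e$ is then flat for the left chain, and the \emph{right frame} $f$ is flat for the right chain. The centralizer of $\tau$ acts freely on the pairs $(e,f)$ by left multiplication, preserving $g$ and all the entries $T_{mn}$. Suppose that $\tau$, possibly together with a line in $\tau$, ranges over a $d$-dimensional set. Since $\dim G=21$, the resulting points $g$ form a set of dimension at most $20$ provided that, for each choice,
\begin{equation}\label{count}
\operatorname{codim}_{G\times G}\{(e,f)\}\ \ge\ \begin{cases}19+d&\text{if $\tau$ is regular,}\\17+d&\text{if $\tau$ is singular.}\end{cases}
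\end{equation}
To prove almost positive curvature, it suffices to split the solutions into finitely many cases satisfying \eqref{count}.

Fix $\tau$, let $e$ be flat for $K$, and call $\ell=e_1\HH\in\HH P^2$ its \emph{line}. By Section 2.1, some non-zero $X\in\tau$ preserves $\ell$. Call $e$ \emph{degenerate} if all of $\tau$ does. Otherwise $X$ is unique up to scale, and we call $e$ \emph{large} if $X$ has type $1$ or $3$, and \emph{small} if not.

In the non-degenerate case, take $Y\in\tau$ with $Ye_1=e_1y+v$, where $v\perp\ell$ is a unit vector. Then $[X,Y]e_1=0$ shows that
\begin{equation}\label{normal}
X=\diag(x,x,b)\ \text{ in a frame }(e_1,v,w),\qquad x\parallel y.
\end{equation}
In particular $L(X)\neq0$. If $L$ has rank one on $\tau$, we always choose $Y$ with $L(Y)=0$. Then $Yv=-e_1$ and $Yw=0$, and $Y$ has type $2$ exactly when $y=0$.

\begin{lemma}\label{lines}
Fix $\tau$ and consider frames which are flat for $K$.
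\begin{enumerate}
\item The lines of large frames form a set of dimension at most $4$. Those of small frames lie in finitely many copies of $\C P^1$.
\item The lines of degenerate frames form a set of dimension at most $2$, and $L$ has rank two for all but finitely many of them.
\item The lines of non-degenerate frames with $\operatorname{rank}L=1$ form a set of dimension at most $1$, or at most $2$ if $\tau=\{t_m=0\}$. Those with $y=0$ always form a set of dimension at most $1$.
\item The lines of non-degenerate frames with $T_{11}=0$ for all $T\in\tau$ form a set of dimension at most $1$. These frames are large.
\end{enumerate}
\end{lemma}

\begin{proof}
A line preserved by $X$ lies in an eigenspace of $X^2$. In an eigenspace of quaternionic dimension $r$, such lines form a $\C P^{r-1}$, or an $\HH P^{r-1}$ if the eigenvalue is $0$. One-dimensional eigenspaces are preserved by $\tau$. Only finitely many directions in $\tau$ have a repeated modulus, unless $\tau=\{t_m=\pm t_n\}$. In that case the lines preserved by a generic element of $\tau$ are preserved by all of $\tau$. They form a point and a $\C P^1$, and on the latter $L$ has rank two. This gives (1) and (2).

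In (3), $Y$ has a kernel. This leaves finitely many directions for $Y$, unless $\tau=\{t_m=0\}$ and $y\ne0$. By \eqref{moduli}, the direction determines $|y|$ and the scale of $Y$. So the lines belonging to it form one orbit of the centralizer of $Y$. This orbit is $T^2/S^1$ if $y\neq0$, and $U(2)/SU(2)$ if $y=0$.

In (4), $x=0$, so $X$ has type $1$ and $\ell\subseteq\ker X\cong\HH^2$. Apply Lemma \ref{sp2}(1) to the restriction of $Y$ to $\ker X$.
\end{proof}

The frames with a given line form a coset of $K$. The factor $Sp(1)$ rotates the entries $T_{11}$, and $Sp(2)$ independently conjugates the blocks $L(T)$. If the lines form a set of dimension $\lambda$ and a condition has codimension $c$ in each coset, then it has codimension $8-\lambda+c$ in $G$. Prescribing the direction of a non-zero entry $T_{11}$ contributes $2$ to $c$.

\subsection{Almost positive curvature on $N_1,\dots,N_9$}

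Given a linear map $z:\tau\to\im\HH$, consider the following conditions on a frame. Each equation is required for all $T\in\tau$.
\begin{center}
\begin{tabular}{lll}
(A)&$T_{33}=z(T)$,&and flat for $K,P,P_{12}$;\\
(B)&$T_{11}+T_{22}=z(T)$,&and flat for $K$;\\
(C)&$T_{11}+\pi_2(L(T))=z(T)$,&and flat for $K,P,P_{23}$;\\
(D)&$\pi_m(L(T))=0$, for a fixed $m\in\{1,3\}$,&and flat for $K$;\\
(E)&$T_{11}+\pi_3(L(T))=0$,&and flat for $K$.
\end{tabular}
\end{center}

\begin{proposition}\label{sides}
Fix $\tau$ and $z$.
\begin{enumerate}
\item Under any of (A), (B), (C), (E), the large frames have codimension at least $9$ in $G$. The small frames have codimension at least $10$, and at least $11$ if $\tau$ has no vector of type $2$.
\item Under (C), the large frames have codimension at least $10$. The same holds under (E) for all but finitely many $\tau$.
\item Under (D), the non-degenerate frames have codimension at least $9$, and at least $10$ if $\tau$ is regular.
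\end{enumerate}
\end{proposition}

\begin{proof}
We bound $c$ and apply Lemma \ref{lines}.

\emph{Suppose $L$ has rank two.} By Lemma \ref{sp2}(2), (D) is impossible and (A) gives $c\ge5$. Consider (B), (C) and (E). If $T_{11}$ vanishes on $\tau$, then $c\geq3$ by Lemma \ref{sp2}(1) or (3), and Lemma \ref{lines}(4) gives codimension at least $10$. Otherwise choose a basis $T,T'$ of $\tau$ with $T_{11}=0\neq T'_{11}$. Under (B) or (E), the equation for $T$ has codimension at least $3$ in $Sp(2)$. The equation for $T'$ then prescribes $T_{11}'$, so $c\ge5$. Under (C), the lengths $|z(S)-\pi_2(L(S))|=|S_{11}|$ depend only on the line. So Lemma \ref{sp2}(3) gives $c\ge4+2$.

\emph{Suppose $L$ has rank one.} The equation for $X$ gives $c\ge3$ under each condition, by Lemma \ref{sp2}(1). In the exceptional case of that lemma we have $|x|=|b|$ and $z(X)=x\neq0$, so the factor $Sp(1)$ gives $c\ge2+2$. This suffices for (D). It also suffices if $y=0$, since $Y$ then has type $2$.

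Let $y\neq0$. Under (B), (C) or (E) we have $y=z(Y)$, so $c\geq2+2$. Under (A), flatness for $P_{12}$ gives $X_{22}\parallel y$, so $c\ge3+2$ if $X_{22}\ne0$. The equation $X_{22}=0$ has codimension at least $3$, and if $z(X)\ne0$, rotating $e_3$ within its line adds $2$. Finally, if $X_{22}=X_{33}=0$, then $X$ has type $3$ by \eqref{moduli} and \eqref{normal}, and $c\geq3$ suffices.

\emph{It remains to prove (2) for (E).} We show that the planes $Ad_{e^{-1}}\tau$ coming from large frames, for all $\tau$ together, form a set of dimension at most $9$. The pairs $(\tau,e)$ with $\tau$ regular then have dimension at most $12$. So only finitely many $\tau$ have frames of codimension less than $10$.

We write $X$ in the frame $e$. If it has type $1$, then $X=\diag(0,L)$ with $\pi_3(L)=0$. Up to scale, this leaves at most $3$ dimensions. The equation in (E) cuts the $11$-dimensional centralizer of $X$ down to dimension $8$. So the planes through $X$ have dimension $6$.

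If $X$ has type $3$, scale it so that $X=\diag(x,J)$ with $J^2=-1$. Then $x=-\pi_3(J)$ is a unit vector, which leaves at most $2+3=5$ dimensions for $J$. Let $r\geq1$ be the rank of the equation in (E) on the $9$-dimensional centralizer of $X$. The planes through $X$ have dimension $7-r$. If $r\le2$, some $\phi_3(t)\neq0$ is orthogonal to the centralizer of $J$, and so anticommutes with $J$. Then $J$ preserves the two eigenlines of $\phi_3(t)^2$, and on each it lies in a circle. As the direction of $t$ varies, such $J$ have dimension at most $4$. If $r=1$, this happens for independent $t,t'$. Then $J$ commutes with the regular element $\phi_3([t,t'])$, and such $J$ have dimension at most $2$. The totals are at most $5+4$, $4+5$ and $2+6$.
\end{proof}

\begin{lemma}\label{common}
For $N_1,\dots,N_9$, and for $g$ outside a set of dimension at most $20$, no non-zero horizontal $X$ has both $X\in\fr k$ and $Ad_gX\in\fr k$.
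\end{lemma}

\begin{proof}
These are linear equations in $X$ with coefficients polynomial in $g$, so it is enough to check one $g$. Take the rotation by $\pi/4$ in the first two coordinates. Then $X=Ad_gX=\diag(x,x,b)$. Put $\rho=\pi_3(\diag(x,b))=(b_i-3x_i)i-2b_jj-2b_kk$. Horizontality says that the following pairs vanish:
$$\begin{array}{lll}
N_1:\ (2x,\,b)&N_2:\ (2x+b,\,b)&N_3:\ (2x+b,\,2x)\\
N_4:\ (x+b,\,b)&N_5:\ (b-2x,\,b)&N_6:\ (2x-b,\,2x)\\
N_7:\ (2x+b,\,\rho)\quad&N_8:\ (x+\rho,\,b)\quad&N_9:\ (x+\rho,\,\rho).
\end{array}$$
In every case $x=b=0$.
\end{proof}

\begin{theorem}\label{thmN}
The metrics of Table \ref{tab} on $N_1,\dots,N_9$ are almost positively curved.
\end{theorem}

\begin{proof}
By Proposition \ref{crit}, the two frames satisfy the following conditions.
\begin{center}
\begin{tabular}{c|ccccccccc}
&$N_1$&$N_2$&$N_3$&$N_4$&$N_5$&$N_6$&$N_7$&$N_8$&$N_9$\\\hline
left&B&C&C&C&A&B&C&E&E\\
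right&A&D&B&D&A&B&D&D&D
\end{tabular}
\end{center}
On the right $z=0$, and on the left $z$ is determined by the right frame. So if we choose the right frame first, the bounds of Proposition \ref{sides} add. By Lemma \ref{common}, we may assume that no non-zero vector of $\tau$ preserves both lines. Thus both frames are non-degenerate, and their vectors $X$ are independent.

Consider $N_1,N_3,N_5,N_6$. If both frames are small, the codimension is at least $22$, or at least $20$ when $\tau$ contains a vector of type $2$. Here $d\le2$ and $d\le1$, respectively. If exactly one frame is large, the corresponding bounds are $20$ with $d\le1$ and $19$ with $d=0$. If both are large, then $\tau$ is singular and the codimension is at least $18$.

In the other cases the right frame satisfies (D). For singular $\tau$ the codimension is at least $18$, so let $\tau$ be regular. A small left frame gives at least $21$ with $d\le2$, or $20$ with $d\le1$. A large left frame gives at least $20$ with $d\le1$, apart from finitely many $\tau$, for which it gives at least $19$. So \eqref{count} always holds.
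\end{proof}

The zero-curvature planes of the metrics in \cite{DDRW,DM} satisfy Proposition \ref{crit} with both chains equal to $K$; see \cite[Section 2]{DM}. Hence those metrics on $N_6$, $N_8$ and $N_9$ are almost positively curved.

\subsection{Almost positive curvature on $M_1$, $M_2$ and $M_3$}

\begin{lemma}\label{unit}
The frames which are flat for $K$ and have $T_{11}+T_{22}=T_{33}=0$ for all $T\in\tau$ have codimension at least $12$. They exist only if $\tau$ is conjugate to $\{t_3=0\}$ or to $\{t_1+t_2+t_3=0\}$.
\end{lemma}

\begin{proof}
By Lemma \ref{sp2}(2), $L$ has a kernel on $\tau$, and $T_{11}$ vanishes on it. So the frame is non-degenerate and $y=0$. By \eqref{moduli}, $\big||x|-|b|\big|=|X_{22}|=|x|$. Hence $x\ne0$ and $|b|\in\{0,2|x|\}$, which determines $\tau$. The equations $X_{33}=0$ and $x=-X_{22}$ give $c\ge5$, and Lemma \ref{lines}(3) applies.
\end{proof}

\begin{theorem}\label{thmM}
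The metrics of Table \ref{tab} on $M_1$, $M_2$ and $M_3$ are almost positively curved.
\end{theorem}

\begin{proof}
For a left frame with $\operatorname{rank}L=2$, Lemma \ref{sp2}(3) gives $c\ge3$. By Lemma \ref{lines}, the left frames therefore have codimension at least $7$, or at least $6$ if $\tau=\{t_m=0\}$. For $M_1$, Lemma \ref{unit} now gives \eqref{count}.

For $M_2$ and $M_3$, the right frame satisfies (D), and $T_{11}=0$ on $\tau$. So it is non-degenerate, $L$ has rank one, and $x=y=0$. Thus $\tau=\{t_m=\pm t_n\}$, and the right frames have codimension at least $7+3$. The total is at least $17$.
\end{proof}

\subsection{Almost positive curvature on $N_{13}$}

Here the right frame is flat for $K,P$ and satisfies $S_{11}+S_{22}=0$ for all $S\in\tau$. It defines $z(S)=S_{33}$, which has rank at most one by flatness for $P$. The left frame is flat for $U(3)$, and the real part of $Ad_{e^{-1}}S$ equals $z(S)$ under a fixed equivariant isomorphism $\fr{so}(3)\cong\im\HH$.

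\begin{lemma}\label{right13}
Fix $0\neq T\in\tau$. The right frames with $\ker z=\R T$ have codimension at least $10$. The codimension is at least $11$ if $\tau$ has no vector of type $2$ or $3$. It is at least $12$ if $\tau$ is regular and $T$ has odd type.
\end{lemma}

\begin{proof}
The equation $S_{22}=-S_{11}$ shows that a vector $S\in\tau$ of odd type which preserves $\ell$ is diagonal, with $S_{33}\neq0$. It also shows, by Lemma \ref{sp2}(2), that $S_{11}$ does not vanish on $\tau$ when $L$ has rank two. In that case $c\ge5$, as in Proposition \ref{sides}. For degenerate frames $L$ is injective, so they have codimension at least $11$. Small frames are covered by Proposition \ref{sides}.

If $X$ has type $1$, then $f_3\HH$ is the image of $X$, a condition of codimension $8$. The upper left block of $T$ is non-zero and is killed by $\pi_2$. This adds $3$, or $2$ if $T$ has type $2$.

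If $X$ has type $3$, conjugate and scale so that $X=i$. Then $T=iH$ with $H$ complex Hermitian and not scalar. The lines $f_m\HH$ come from an orthogonal splitting of $\C^3$ in which $H$ has diagonal $(\frac12\operatorname{Tr}H,\frac12\operatorname{Tr}H,0)$. On the $6$-manifold of splittings, the diagonal of $H$ is a map of rank two, except where one of the lines is an eigenline. That exceptional set has dimension at most $4$, and hence so does every fiber. The choice of the $f_m$ in their lines, with $X_{11}=-X_{22}$, adds $7$ dimensions. So the codimension is at least $10$.

Finally let $\tau$ be regular and $T$ of odd type. Since $T_{33}=0$, $T$ does not preserve $\ell$, so the frame is small. Also $L$ has rank two, since otherwise $\ker z$ would contain the vector $Y$, which would have type $2$. If $T$ has type $1$, then $f_3$ is orthogonal to $\ell$ and to the image of $T$, and $T_{11}=-T_{22}\neq0$. Thus $c\ge4+2$. If $T^2=-1$, then $L(T)$ has moduli $1$ and $|T_{11}|$, so \eqref{moduli} gives $|T_{11}|=\frac12$. Each $\C P^1$ of Lemma \ref{lines}(1) contains an eigenline of $T$, where $|T_{11}|=1$. So the possible lines have dimension at most $1$, while $c\geq5$.
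\end{proof}

\begin{lemma}\label{central}
Let $0\ne T\in\fr g$. The frames $e$ for which the projection of $Ad_{e^{-1}}T$ to $\fr u(3)$ is central have codimension at least $5$. The codimension is at least $7$ unless $T$ has odd type, and at least $8$ if $T$ has distinct moduli.
\end{lemma}

\begin{proof}
The complex structure $I=eie^{-1}$ ranges over the $12$-manifold $G/U(3)$. The condition says that $TI+IT$ is a real scalar $\lambda$, so $I$ commutes with $T^2$. Fix $\lambda$ and an eigenspace of $T^2$ of quaternionic dimension $r$. If the eigenvalue is non-zero, then on this space $I$ is a fixed multiple of $T$ plus a fixed multiple of a complex structure anticommuting with $T$. The latter lies in $U(r)/O(r)$, of dimension $r(r+1)/2$. If the eigenvalue is zero, then $\lambda=0$, and the eigenspace contributes $r(r+1)$.

For invertible $T$, counting $\lambda$, the multiplicities $(1,1,1)$, $(2,1)$ and $(3)$ give dimensions at most $4$, $5$ and $7$. The moduli $(s,t,0)$, $(s,s,0)$ and $(s,0,0)$ also give at most $4$, $5$ and $7$.
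\end{proof}

Write $\sigma_{\fr u}$ for the projection of $\sigma$ to $\fr u(3)$. Let $\mathcal W$ be the set of abelian $2$-planes $\sigma\subseteq\fr g$ for which $\sigma_{\fr u}$ is a $2$-plane in $\fr t$ not containing the center of $\fr u(3)$.

\begin{lemma}\label{W}
We have $\dim\mathcal W\le9$. The planes in $\mathcal W$ containing a vector of type $2$ or $3$ form a set of dimension at most $8$.
\end{lemma}

\begin{proof}
Let $\nu$ be the normal vector of $\sigma_{\fr u}$, scaled so that $\nu_1+\nu_2+\nu_3=1$. Let $\mathcal W_\nu$ be the set of planes with a given $\nu$. We claim that $\dim\mathcal W_\nu\le7$ if $\nu_1\nu_2\nu_3\neq0$, and that $\dim\mathcal W_\nu\le8$ always.

Write $S\in\sigma$ as $i\diag(\xi_1,\xi_2,\xi_3)+Qj$, with $Q$ complex symmetric. Regard $\xi_m$ and $Q_{mn}$ as linear forms in $S$. The plane is abelian exactly when
\begin{equation}\label{ab}
(\xi_m+\xi_n)\wedge Q_{mn}=0,\qquad\sum_lQ_{ml}\wedge\overline{Q_{ln}}=0\qquad\text{for all }m,n.
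\end{equation}

Suppose $\nu_1\nu_2\nu_3\ne0$. Then $Q_{mn}=w_{mn}(\xi_m+\xi_n)$ with $w_{mn}\in\C$. The forms $\xi_2\wedge\xi_3$, $\xi_3\wedge\xi_1$, $\xi_1\wedge\xi_2$ are proportional to $\nu_1,\nu_2,\nu_3$. So for $\{l,m,n\}=\{1,2,3\}$,
$$2\nu_l(w_{mm}\bar w_{mn}+w_{mn}\bar w_{nn})+(2\nu_l-1)w_{ml}\bar w_{ln}=0.$$
If at most two of $w_{12},w_{13},w_{23}$ are non-zero, each non-zero one eliminates a diagonal entry, and the dimension is at most $6$. Otherwise conjugation by the maximal torus makes all three positive. The equations then determine the real parts of the $w_{mm}$ and make their imaginary parts equal. This gives $3+3+1=7$.

Suppose $\nu_3=0$. Choose a basis of $\sigma$ on which $\xi$ takes the values $(0,0,1)$ and $(y_1,y_2,0)$. Then $y_1\ne y_2$. Put $D=\diag(y_1,y_2)$. By the first equation of \eqref{ab}, the two values of $Q$ are
$$\begin{bmatrix}A&\gamma\\ \gamma^t&\delta\end{bmatrix}\quad\text{and}\quad\begin{bmatrix}A'&D\gamma\\(D\gamma)^t&0\end{bmatrix},\qquad DA+AD=0.$$
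Given $(A,\gamma,\delta)$, the second equation determines $A'$ up to a symmetric $N$ with $A\bar N=N\bar A$ and $N\bar\gamma=0$. If $A=0$, then $(\gamma,N)$ has $6$ real parameters, and $\delta$ adds $2$. If $A\neq0$, then $A$ lies in a fixed complex line, consisting either of diagonal matrices of rank one or of off-diagonal matrices. In the first case, say $A=\diag(a,0)$, we get $N\in\diag(\R a,\C)$. In the second, a unitary congruence makes $A$ real scalar and $N$ real. In both cases the solutions $(\gamma,N)$ of $N\bar\gamma=0$ have dimension at most $4$, and $(A,\delta)$ adds $4$. This proves the claim, and hence $\dim\mathcal W\le9$.

Call a plane \emph{special} if it contains a vector of type $2$ or $3$. The $\nu$ for which $\sigma_{\fr u}$ is special lie on finitely many lines, and only finitely many of these $\nu$ have a zero coordinate. They contribute dimension at most $8$. Now suppose $\sigma_{\fr u}$ is not special. Replacing $Q$ by $\lambda Q$ gives a curve $\sigma_\lambda$ in $\mathcal W$ which passes through $\sigma_{\fr u}$ at $\lambda=0$. Its joint eigenvalues are analytic in $\lambda\in\R$, by Rellich's theorem \cite[II.6]{Ka}. So only finitely many $\sigma_\lambda$ are special. Hence $(\sigma,\lambda)\mapsto\sigma_\lambda$, for such special $\sigma$ and $\lambda>0$, is finite-to-one. These $\sigma$ therefore have dimension at most $8$.
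\end{proof}

\begin{theorem}\label{thm13}
The metric of Table \ref{tab} on $N_{13}$ is almost positively curved.
\end{theorem}

\begin{proof}
\emph{Case 1: $Ad_{e^{-1}}T$ has central projection to $\fr u(3)$ for some non-zero $T\in\tau$.}

If $z=0$, apply Lemma \ref{unit} on the right. On the left, apply Lemma \ref{central} and let $T$ vary. This gives codimension at least $7$ for $\{t_1+t_2+t_3=0\}$, which has no vector of odd type, and at least $5$ for $\{t_3=0\}$. So \eqref{count} holds.

If $z\neq0$, then $\ker z=\R T$. Complete $T$ to a basis $T,S$ of $\tau$, and let $e$ range over a coset of $U(3)$. The projection of $Ad_{e^{-1}}S$ ranges over an orbit of dimension at least $4$, and must have real part $z(S)\ne0$. As in Lemma \ref{sp2}(1), the critical points of this fiber commute with $z(S)$. Since $z(S)$ is regular in $\fr u(3)$, there are finitely many of them. So we may add $3$ to the bounds of Lemma \ref{central}. For regular $\tau$, with $d$ the dimension of the set of pairs $(\tau,\R T)$, Lemma \ref{right13} gives the following bounds.
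\begin{center}
\begin{tabular}{l|c|l}
$T$&left&right\\\hline
distinct moduli&$11$&$11$ with $d\le3$, or $10$ with $d\le2$\\
repeated modulus, not of odd type&$10$&$11$ with $d\le2$, or $10$ with $d\le1$\\
odd type&$8$&$12$ with $d\le1$
\end{tabular}
\end{center}
For singular $\tau$ we have at least $10+10$ with $d\le1$, or $8+10$ with $d=0$. Again \eqref{count} holds.

\emph{Case 2: there is no such $T$.}

Then $Ad_g\sigma=Ad_u\sigma'$ with $\sigma'\in\mathcal W$ and $u\in U(3)$. We write $g=uf$, so that $f$ is a right frame for $\sigma'$. The maximal torus acts freely by $(\sigma',f,u)\mapsto(Ad_t\sigma',tf,ut^{-1})$ and preserves $g$. So it suffices to show that the triples $(\sigma',f,u)$ have dimension at most $23$. Note that $u$ is determined, up to $3$ parameters, by the common eigenlines of $Ad_u\sigma'_{\fr u}$ in $\C^3$.

If $z=0$, these eigenlines are real, so $u$ has at most $6$ parameters. By Lemmas \ref{unit} and \ref{W}, the total is at most $8+9+6$.

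If $\ker z=\R T$, then $Ad_uT_{\fr u}$ is $i$ times a real symmetric matrix. It has a double eigenvalue, since otherwise all the eigenlines would be real and $z=0$. So there are at most three choices of $\R T$ in $\sigma'$. The simple eigenline is real, and it is the axis of the image of $z$ in $\fr{so}(3)$. The splittings of its orthogonal complement form a $2$-sphere, on which $z$ prescribes a non-constant height function. So $u$ has at most $4$ parameters. By Lemmas \ref{right13} and \ref{W}, the total is at most $9+10+4$ or $8+11+4$.
\end{proof}

\section{Quasi-positive curvature on $N_{12}$}

In this section we work with the plane $Ad_g\sigma$ in place of $\sigma$. We write $g=(f_1,f_2,f_3)$ and $\mu_m(X)=f_m^*Xf_m$.

Index the standard basis $\epsilon_a$ of $\R^3$ by $a\in\{i,j,k\}$, and let $a',a''$ be the other two indices. Put
$$D_a=2\epsilon_a\epsilon_a^t-1,\qquad F_a=\epsilon_{a'}\epsilon_{a''}^t+\epsilon_{a''}\epsilon_{a'}^t,\qquad E_a=D_a+2F_a.$$
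After conjugation by $\diag(i,j,k)$, the left factor of $N_{12}$ has generators $aD_a$ for $q$ and $2aF_a$ for $p$. Set $D(X)=\sum_a\langle X,aD_a\rangle a$ and $E(X)=\sum_a\langle X,aE_a\rangle a$. Then $X$ is horizontal exactly when $D(X)=0$ and $E(X)=\mu_3(X)$.

We start from points $g$ with $f_1=(1,1,1)/\sqrt3$, and write all matrices in the basis
$$f_1,\qquad h_2=(0,1,-1)/\sqrt2,\qquad h_3=(2,-1,-1)/\sqrt6.$$
In this basis $aE_a=\diag(a,\phi_3(a))$. For $v\in\HH^2=f_1^\perp$, let $\hat v=vf_1^*-f_1v^*\in\fr p$. For $X=\diag(x,L)+\hat v$, we compute
$$E(X)=x+\pi_3(L),\qquad 3D(X)=\pi_3(L)-x+2\sqrt2\,\omega(v),$$
$$\omega(v)=2(v_3)_i\,i+(\sqrt3v_2-v_3)_j\,j-(\sqrt3v_2+v_3)_k\,k.$$
We write $L(X)=L$. In particular,
\begin{equation}\label{hor}
X=\diag(x,L)\in\fr k\ \text{ is horizontal}\iff \pi_3(L)=x\ \text{ and }\ \mu_3(X)=2x.
\end{equation}

The group generated by the $aE_a$ acts on $\HH^2$ by $v\mapsto\phi_3(p)v\bar p$. The irreducible summands have dimensions $3$ and $5$, and $\omega$ is equivariant. So $V=\ker\omega$ is the representation of $SO(3)$ on traceless symmetric matrices. The real vectors are those fixed by $p=i,j,k$, and so they correspond to the diagonal matrices. The equivariant skew map
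$$\Theta(W,v)=\sum_a\langle\hat v,[aE_a,\hat W]\rangle a$$
is, on $V\times V$, a non-zero multiple of the commutator. Call $v\in V$ \emph{regular} if it has distinct eigenvalues. In that case $W\mapsto\Theta(W,v)$ maps $V$ onto $\im\HH$.

Let $v$ be a real unit vector, and let $w\in\R^3$ be a unit vector orthogonal to $f_1$ and $v$. Put $\kappa_a=2w_a^2-1=2w_{a'}w_{a''}$. The elements of $\fr k$ commuting with $\hat v$ are $X=x\cdot 1+t\,ww^t$ with $x,t\in\im\HH$, and
\begin{equation}\label{kappa}
D(X)=0\iff x_a=\kappa_at_a\ \text{ for all }a.
\end{equation}
By equivariance, the pairs $(\R v,\R X)$ with $v\in V$, $X\in\fr k$, $[X,\hat v]=0$ and $D(X)=0$ form a set $\mathcal N$ of dimension $6$. Those with $v$ not regular have dimension $4$. Such a $v$ is equivalent to a multiple of $h_3$, which is fixed by the circle $e^{i\theta}$. For $v=h_3$ we have $\kappa=(-1,0,0)$, so $x\parallel i$. Therefore
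\begin{equation}\label{axis}
\Theta(W,v)\perp x\quad\text{for $(\R v,\R X)\in\mathcal N$ with $v$ not regular.}
\end{equation}

Call $X,T\in\fr k$ \emph{compatible} if they commute and, in the frame $g$, so do their projections to the Lie algebras of $P$ and $P_{12}$.

\begin{lemma}\label{open}
There is a non-empty open set of $((f_2,f_3),W)\in Sp(2)\times V$ on which the following hold.
\begin{enumerate}
\item If $0\ne v\in V$ and $\Theta(W,v)=0$, then no non-zero horizontal $X\in\fr k$ commutes with $\hat v$.
\item $\pi_3(f_2bf_2^*)\ne0$ for all non-zero $b\in\im\HH$.
\item Let $T=\diag(0,L)\neq0$ satisfy $\mu_2(T)=0$ and $\pi_3(L)=\mu_3(T)$. Let $X=\diag(x,L(X))\neq0$ be horizontal and compatible with $T$. Then neither of the following occurs:

(a) $\mu_3(T)=0$ and $X\perp T$;

(b) $[X,\hat v]=0$ for some $v\neq0$ with $\omega(v)\parallel x$.
\end{enumerate}
\end{lemma}

\begin{proof}
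Each condition is open, by compactness of the unit spheres. Let $p_0=(i+j+k)/\sqrt3$, and let $R$ be the rotation of $\im\HH$ by $\pi$ about $p_0$.

We first prove (3) at $(f_2,f_3)=(h_2,h_3p_0)$. There $\mu_2$ is the $(2,2)$ entry, and $\mu_3$ is $R$ applied to the $(3,3)$ entry. Write $u=T_{33}$, $q=T_{32}$ and $n=Ru$. By \eqref{pi3},
\begin{equation}\label{Teq}
n_i=u_i,\qquad n_j=-2u_j-2\sqrt3q_j,\qquad n_k=-2u_k+2\sqrt3q_k.
\end{equation}
If $q=0$, then $|n|=|u|\neq0$ forces $Ri=i$, which is false. So $q\ne0$. By Section 2.1, $X=S+cT$ with $c\in\R$ and $S$ diagonal, and $S_{33}q=qS_{22}$.

Suppose $u=0$. Then $q\in\C$, so $(S_{22})_i=(S_{33})_i$. Also $T$ is horizontal, and hence so is $S$. Now \eqref{hor} gives $x=-2S_{33}$ and $RS_{33}=2x$, so $S=0$. Thus $X=cT$, which excludes (a). It also excludes (b), since $x=0$ and $L(X)$ is invertible.

So assume (b), with $|u|=1$. Then $L(X)v=vx$. If $x=0$, then $X_{33}=0$ and $L(X)$ has a kernel. This gives $c=0$ by \eqref{moduli}, and then $X=0$. So $x\ne0$. Since $X_{33}\parallel u$, we may scale $X$ so that $x=n$ and $X_{33}=2u$. Then
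$$S_{33}=yu,\qquad S_{22}=yu',\qquad u'=q^{-1}uq,\qquad y=2-c,$$
and $\pi_3(L(S))=(y-1)n$. Writing $\perp$ for the $j,k$ part, this says
\begin{equation}\label{Seq}
y(u_i-3u_i')=(y-1)u_i,\qquad -2yu_\perp=(y-1)n_\perp.
\end{equation}
By \eqref{Teq}, $|n_\perp|=|u_\perp|$, and this is non-zero because $Ri\neq i$. So $y=-1$ or $y=\frac13$. The matrix $L(X)$ is conjugate to $u$ times a Hermitian matrix over $\R+\R u$, whose eigenvalues satisfy $(\lambda-y)(\lambda-2)=c^2|q|^2>0$. Since $L(X)v=vx$, one of them is $\pm1$. It follows that $y=\frac13$, that $c=\frac53$, and that $+1$ is not an eigenvalue.

Now \eqref{Seq} gives $Ru=u$ and $u_i'=u_i$. After changing signs, $u=p_0$, and \eqref{Teq} gives $q_\perp=\frac12(k-j)$. Because $u_i'=u_i$, we can write $q=(\alpha+\beta u)p$ with $\alpha\in\R$, $\beta\geq0$ and $p\in\C$ of length one. Comparing $j,k$ parts gives $p=-i$ and $\beta=\sqrt3/2$.

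Write $v=(is,t)$. The equation $L(X)v=vu$, as a system in $(s,t)$, has coefficients in $\R+\R u$. As $+1$ is not an eigenvalue, $s$ and $t$ anticommute with $u$. That is, they are imaginary with coordinate sum $0$. The second row reads $c(\alpha+\beta u)s=-3ut$, so
$$t=\gamma s+\delta\,(i+j+k)\times s,\qquad\gamma=-\tfrac59\beta<0,\quad\delta\in\R.$$
The condition $\omega(v)\parallel u$ is $2t_i=-\sqrt3s_k-t_j=-\sqrt3s_j-t_k$. Equivalently,
$$\begin{bmatrix}\gamma+3\delta&2\gamma-\sqrt3\\2\gamma-\sqrt3&\gamma-3\delta\end{bmatrix}\begin{bmatrix}s_j\\s_k\end{bmatrix}=0.$$
The determinant $\gamma^2-9\delta^2-(2\gamma-\sqrt3)^2$ is negative. So $v=0$, and (3) is proved.

Next rotate $(h_2,h_3)$ slightly in its real plane, obtaining $(h_2',h_3')$, and take $(f_2,f_3)=(h_2',h_3'p_0)$. Condition (3) persists, and no standard coordinate of $h_2'$ is zero. For real $w$ we have $\pi_3(wbw^t)_a=3\kappa_ab_a$, which gives (2).

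Finally take $W$ real and regular. Then the vector $v$ in (1) is real. Put $r=\langle w,h_3'\rangle^2\in[0,1]$. By \eqref{hor} and \eqref{kappa}, $X$ is horizontal only if $t$ lies in the kernel of $R\diag(\kappa_a+r)-2\diag(\kappa_a)$. The diagonal entries of $R$ are $-\frac13$. The elementary symmetric functions of the $\kappa_a$ are $-1$, $0$ and $8(w_iw_jw_k)^2$. Expanding, the determinant is
$$r^3-\tfrac53r^2-72(w_iw_jw_k)^2.$$
This is negative, because $r=0$ forces $w=\pm h_2'$. So (1) holds.
\end{proof}

\begin{theorem}\label{thm12}
For generic $((f_2,f_3),W)$ in the set of Lemma \ref{open}, and all sufficiently small $\varepsilon>0$, every plane of $N_{12}$ at $[\exp(\varepsilon\hat W)g]$ is positively curved.
\end{theorem}

\begin{proof}
Suppose there are zero-curvature planes for a sequence $\varepsilon\to0$. We show that $((f_2,f_3),W)$ then lies in a fixed set of positive codimension.

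Conjugate the planes by $\exp(-\varepsilon\hat W)$, so that the right frame is $g$. Choose orthonormal bases $X_\varepsilon$ and $Z_\varepsilon+\hat v_\varepsilon$ with $X_\varepsilon,Z_\varepsilon\in\fr k$. Horizontality gives
$$\mu_3(Z_\varepsilon)-E(Z_\varepsilon)=\varepsilon\,\Theta(W,v_\varepsilon)+O(\varepsilon^2+\varepsilon|Z_\varepsilon|).$$
Pass to a subsequence along which $(X_\varepsilon,Z_\varepsilon,v_\varepsilon)\to(X,Z,v)$ and the unit vector in the direction of $(Z_\varepsilon,\varepsilon)$ tends to $(T,\eta)$. Then $X=\diag(x,L(X))$ and $Z+\hat v$ are horizontal at $g$, and $[X,\hat v]=0$. The vector $T$ is orthogonal to $X$ and compatible with it. Also $Z\in\R T$, $\eta Z=0$, and
\begin{equation}\label{limit}
\mu_3(T)-E(T)=\eta\,\Theta(W,v).
\end{equation}

Let $\mathcal B$ be the set of Cartan subalgebras of $\fr{sp}(2)$ meeting $\ker\pi_3$ non-trivially. Those meeting it in a regular element have dimension at most $6$. Those meeting it in a singular element have dimension at most $3+2$, by Lemma \ref{sp2}(1). So $\dim\mathcal B\le6$.

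\emph{Case 1: $v=0$.} Then $T$ is horizontal. Rotate the basis $X,T$ so that $T_{11}=0$. By \eqref{hor}, $L(X)$ and $L(T)$ span some $\fr b\in\mathcal B$, on which $\mu_3=2\pi_3$. By Lemma \ref{sp2}(2), $x\ne0$, and this condition has codimension at least $5$ in the frame. By Lemma \ref{open}(3a), $\mu_2(T)\ne0$, so compatibility gives $\mu_2(\fr b)=\R x$. Rotating $f_2$ within its line shows that this adds $2$. As $7>\dim\mathcal B$, this case is not generic.

From now on $v\ne0$, so $L(X)$ has the form $\diag(x,b)$ in a frame $(v/|v|,w)$. If $x=0$, then \eqref{hor} gives $w\HH=f_2\HH$ and $\pi_3(L(X))=0$, contrary to Lemma \ref{open}(2). So $x\ne0$, and \eqref{hor} gives $|b|\ge2|x|$. Thus the centralizer of $L(X)$ is a Cartan subalgebra $\fr b$.

If $T=0$, then $\eta\ne0$, $v\in V$ and $\Theta(W,v)=0$, contrary to Lemma \ref{open}(1). So $T\neq0$. Subtract a multiple of $X$ from $T$ to make $T_{11}=0$. This preserves \eqref{limit}. Now $0\ne L(T)\in\fr b$, and compatibility gives $\mu_2(T)\parallel x$ and $\mu_3(T)\parallel x$. For a given $X$, the frame is restricted as follows.

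\begin{enumerate}
\item[(i)] Suppose $L(T)\parallel L(X)$. Then $\mu_3(X)=2x$ and $\mu_2(X)\parallel x$, which has codimension at least $5$. If $\mu_2(X)\neq0$, this follows by applying Lemma \ref{sp2}(1) to $\mu_3$ and rotating $f_2$. If $\mu_2(X)=0$, apply it to $\mu_2$ and rotate $f_3$. Moreover, by \eqref{hor}, the left side of \eqref{limit} is a non-zero multiple of $x$.
\item[(ii)] Otherwise $\mu_3(\fr b)=\R x$. Write $f_3=(v/|v|)\alpha+w\beta$. Then $\bar\alpha x\alpha$ and $\bar\beta b\beta$ are parallel to $x$ and have sum $2x$. This leaves finitely many values for them, so the codimension is at least $5$. If $\mu_2(T)\ne0$, then $\mu_2(\fr b)=\R x$, and the codimension is at least $7$.
\end{enumerate}

\emph{Case 2: $v\neq0$ and $\eta=0$.} By \eqref{limit} we are in (ii), and $\pi_3(L(T))=\mu_3(T)\parallel x$. Hence $\fr b\in\mathcal B$. Since $Z\in\operatorname{span}\{X,T\}$, the equation $D(Z+\hat v)=0$ gives $\omega(v)\parallel x$. So $\mu_2(T)\neq0$ by Lemma \ref{open}(3b), and the frames have codimension at least $7$. On the other hand, $|\pi_3(L(X))|$ is a modulus of $L(X)$. This leaves finitely many directions for $L(X)$ in $\fr b$, unless $\fr b\cap\ker\pi_3$ contains a matrix of rank one. Such $\fr b$ have dimension at most $5$. So the possible $\R X$ have dimension at most $6$, and this case is not generic.

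\emph{Case 3: $v\neq0$ and $\eta\ne0$.} Then $Z=0$, so $(\R v,\R X)\in\mathcal N$. In (i), $\Theta(W,v)$ is a non-zero multiple of $x$. By \eqref{axis}, $v$ is regular, so this condition has codimension $2$ in $W$. The total is at least $7$. In (ii), the pairs with $v$ not regular have dimension $4<5$. If $v$ is regular and $\mu_2(T)\ne0$, the codimension is at least $7$. If $v$ is regular and $\mu_2(T)=0$, then $\R T$ is determined by $\fr b$ and the frame, by Lemma \ref{sp2}(2). So \eqref{limit} confines $\Theta(W,v)$ to a line, and the codimension is again at least $5+2$. As $\dim\mathcal N=6$, this case is not generic either.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{thebibliography}{99}

\bibitem{Be} M.~Berger. Les vari\'et\'es riemanniennes homog\`enes normales simplement connexes \`a courbure strictement positive. {\em Ann. Scuola Norm. Sup. Pisa}, 15:179--246, 1961.

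\bibitem{BCR} J.~Bochnak, M.~Coste, and M.-F.~Roy. {\em Real Algebraic Geometry}. Springer, 1998.

\bibitem{Ch} J.~Cheeger. Some examples of manifolds of nonnegative curvature. {\em J. Differential Geom.}, 8:623--628, 1973.

\bibitem{D} J.~DeVito. Three new almost positively curved manifolds. arXiv:1504.00255.

\bibitem{DDRW} J.~DeVito, R.~DeYeso III, M.~Ruddy, and P.~Wesner. The classification and curvature of biquotients of the form $Sp(3)\bq Sp(1)^2$. arXiv:1404.1639.

\bibitem{DM} J.~DeVito and W.~Martin. Quasi-positive curvature on a biquotient of $Sp(3)$. arXiv:1609.07216.

\bibitem{DW} J.~DeVito and J.~West. Almost positively curved generalized Eschenburg spaces. arXiv:2511.17751.

\bibitem{Es} J.-H.~Eschenburg. Freie isometrische Aktionen auf kompakten Lie-Gruppen mit positiv gekr\"ummten Orbitr\"aumen. {\em Schriftenreihe Math. Inst. Univ. M\"unster}, 32, 1984.

\bibitem{EK} J.-H.~Eschenburg and M.~Kerin. Almost positive curvature on the Gromoll--Meyer sphere. {\em Proc. Amer. Math. Soc.}, 136:3263--3270, 2008.

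\bibitem{Ka} T.~Kato. {\em Perturbation Theory for Linear Operators}. Springer, 1966.

\bibitem{Ke} M.~Kerin. Some new examples with almost positive curvature. {\em Geom. Topol.}, 15:217--260, 2011.

\bibitem{KT} M.~Kerr and K.~Tapp. A note on quasi-positive curvature conditions. {\em Differential Geom. Appl.}, 34:63--79, 2014.

\bibitem{On} B.~O'Neill. The fundamental equations of a submersion. {\em Michigan Math. J.}, 13:459--469, 1966.

\bibitem{PW} P.~Petersen and F.~Wilhelm. Examples of Riemannian manifolds with positive curvature almost everywhere. {\em Geom. Topol.}, 3:331--367, 1999.

\bibitem{Ta} K.~Tapp. Quasi-positive curvature on homogeneous bundles. {\em J. Differential Geom.}, 65:273--287, 2003.

\bibitem{Wi} B.~Wilking. Manifolds with positive sectional curvature almost everywhere. {\em Invent. Math.}, 148:117--141, 2002.

\end{thebibliography}

\end{document}
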